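\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathfrak B}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\title{Classification of sesquilinear forms with both arguments on subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a vector space with two flags over a field or skew field of any characteristic. We classify sesquilinear forms and linear mappings between a factor of one flag and a factor of the other, up to the classification of nonsingular matrices under *congruence and similarity. Futorny and Sergeichuk did this when one of the flags is trivial. Our result is a special case of a regularizing decomposition for all systems of spaces with flags in which each space and each factor carries at most one linear mapping, sesquilinear form, idempotent, or trace-valued Hermitian form. We also find the exact range of this decomposition among block matrices with partially ordered horizontal and vertical strips, arbitrarily many coupled strips, and at least one block transformed by *congruence or similarity: whenever it does not apply, the problem contains the classification of pairs of matrices up to similarity.
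\end{abstract}

\section{Introduction}\label{s1}

The first objects classified in this paper are the sesquilinear forms
\begin{equation}\label{forms}
(U/U')\times (W/W')\to \F,
\end{equation}
where $U'\subset U$ and $W'\subset W$ are arbitrary subspaces of a vector space $V$.

Our starting point is the main theorem of Futorny and Sergeichuk \cite{FS}. They consider \emph{bangles}: matrices cut into linearly ordered vertical strips, one of which is square. Columns may be added to later strips. Rows, and columns within a strip, may be transformed in any way under which the square strip undergoes *congruence (or, in a second version, similarity). They prove that a bangle splits into a nonsingular part, which is unique up to *congruence or similarity, and uniquely determined singular summands. This classifies the forms on $U\times V$ and $(V/U)\times V$, and extends the regularization of an ordinary form in \cite{HS2}. We allow any number of horizontal strips and of square blocks, and we determine exactly how far the linear order can be relaxed.

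Throughout, $\F$ is a field or skew field of arbitrary characteristic with an involution $\lambda\mapsto\bar\lambda$. The involution of a field may be the identity, so bilinear forms are included. All spaces are finite-dimensional right spaces, and forms are semilinear in the first argument and linear in the second. We write $A^*=\bar A^T$; *congruence is the transformation $K\mapsto S^*KS$ with nonsingular $S$. The nilpotent Jordan block $J_n(0)$ has units above the diagonal. Members of a flag may coincide.

\begin{definition}
Let $0=U_0\subset\dots\subset U_s=V$ and $0=W_0\subset\dots\subset W_t=V$ be two flags, and let $\mathcal G$ be a sesquilinear form or a linear mapping
\[
(U_k/U_{k-1})\times(W_l/W_{l-1})\to\F
\qquad\text{or}\qquad
W_l/W_{l-1}\to U_k/U_{k-1}.
\]
A basis of $V$ is \emph{adapted} if each $U_i$ and each $W_j$ is spanned by a part of it. The \emph{type} of a basis vector $e$ is the pair $(i,j)$ of least indices such that $e\in U_i\cap W_j$. The vectors of types $(k,\cdot)$ and $(\cdot,l)$ give bases of the two factors. The \emph{extended matrix} of $\mathcal G$ is the square matrix, indexed by the whole basis, that contains the matrix of $\mathcal G$ in the rows of types $(k,\cdot)$ and the columns of types $(\cdot,l)$, and zeros elsewhere.
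\end{definition}

\begin{theorem}\label{tA}
There is an adapted basis in which the extended matrix of $\mathcal G$ is
\[
K\oplus J_{n_1}(0)\oplus\dots\oplus J_{n_r}(0),\qquad K\text{ nonsingular}
\]
(any summand may be absent). The vectors belonging to $K$ have type $(k,l)$. Those belonging to a summand $J_n(0)$ have the types
\[
(k,j),\ (k,l),\ \dots,\ (k,l),\ (i,l)\quad\text{if }n\ge2,
\qquad (i,j)\quad\text{if }n=1,
\]
in which any $1\le i\le s$ and $1\le j\le t$ can occur. The triples $(n,i,j)$ are unique up to permutation. The matrix $K$ is unique up to {\rm*}congruence if $\mathcal G$ is a form, and up to similarity if $\mathcal G$ is a mapping.
\end{theorem}

The case $t=1$ is the theorem on bangles. The case $s=t=3$, $k=l=2$ gives the forms \eqref{forms}, which thus have nine series of singular summands. Over $\mathbb C$ we get canonical matrices on replacing $K$ by its canonical form from \cite{HS1} or by its Jordan form.

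We now pass to general block matrices.

\begin{definition}\label{dblock}
Let $P$ and $Q$ be finite posets. Consider matrices whose horizontal strips are indexed by $P$ and whose vertical strips are indexed by $Q$; a strip may be empty. Fix some disjoint two-element subsets of $P\sqcup Q$, called \emph{couples}, and declare each of them \emph{direct} or \emph{inverse}. Coupled strips must have the same width. Matrices $A$ and $B$ with the same partition are \emph{equivalent} if $B=R^*AS$ for nonsingular block matrices $R=[R_{xy}]_{x,y\in P}$ and $S=[S_{xy}]_{x,y\in Q}$ such that
\begin{itemize}
\item the $(x,y)$ block is zero unless $x\le y$;
\item the two diagonal blocks $T_1,T_2$ of $R\oplus S$ that belong to a couple satisfy $T_2=T_1$ if the couple is direct, and $T_2=T_1^{*-1}$ if it is inverse.
\end{itemize}
A \emph{box} is a couple formed by a horizontal and a vertical strip.
\end{definition}

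Bangles correspond to a one-element $P$, a chain $Q$, and one box, which is direct for *congruence and inverse for similarity. Below, the word ``incomparable'' always refers to two strips from the same poset. A problem is \emph{wild} if it contains the classification of pairs of matrices up to simultaneous similarity; the precise meaning is given in Section \ref{s4}.

\begin{theorem}\label{tB}
Suppose that there is at least one box, and consider the condition
\begin{equation}\label{cond}
\parbox{27em}{each strip is incomparable with at most one strip, and no coupled strip is incomparable with any strip.}
\end{equation}

{\rm(a)} If \eqref{cond} holds, then every matrix is equivalent to a blockwise direct sum of matrices given by the paths and cycles of a diagram (Definition \ref{ddiag}), which is unique up to isomorphism. This reduces the problem to the classification of nonsingular matrices under {\rm*}congruence and under similarity, and of pairs of idempotent matrices under similarity.

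If $P$ and $Q$ are chains, then idempotents do not occur. A path then gives a $(0,1)$ matrix with at most one unit in each row and column, and a cycle gives a block permutation matrix in which one identity block is replaced by a nonsingular matrix.

{\rm(b)} If \eqref{cond} fails, then the problem is wild.
\end{theorem}

Theorems \ref{tA} and \ref{tB}(a) are consequences of our main result, Theorem \ref{tmain}, which also admits Hermitian, symmetric, and alternating forms.

For systems without forms, results of this kind are known. They go back to Gelfand and Ponomarev \cite{GP} and Nazarova and Roiter \cite{NR}. They include the classifications of representations of bundles of semichains by Bondarenko \cite{Bon1}, of clans by Crawley-Boevey \cite{CB}, and of semilinear clannish algebras over skew fields in \cite{BTCB}. Our language of flags and factors follows the nets of Haiden, Katzarkov, and Kontsevich \cite[Section 4.2]{HKK}. The refinement of one flag by another, on which our reduction rests, is the idea of \cite{GP,NR,HKK}, and the lexicographic orientation of idempotent edges is the idea of \cite{CB}. A condition like \eqref{cond} occurs in Bondarenko's tameness criterion \cite{Bon2} for pairs of posets with involution, where there are no forms.

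For systems with forms, Sergeichuk's method \cite{Ser1} reduces the classification to that of a system of linear mappings and of Hermitian forms over certain skew fields. It requires characteristic different from $2$, and the selfadjoint indecomposable systems have to be found in each case. What we add is a reduction that works on the forms themselves in every characteristic, the resulting explicit decomposition, and the criterion of Theorem \ref{tB}. We do not extend the unitary version of the algorithm in \cite{FS}.

Section \ref{s2} contains the main theorem, and Section \ref{s3} the regularization algorithm. In Section \ref{s4} we prepare the wild families. The three theorems are proved in Section \ref{s5}.

\section{Bunches}\label{s2}

A \emph{link} on an ordered pair of spaces $(X,Y)$ is a linear mapping $X\to Y$ or a sesquilinear form $X\times Y\to\F$. A link on a single space is an idempotent operator or a \emph{trace-valued $\varepsilon$-Hermitian form} $h$, where $\varepsilon=\pm1$:
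\begin{equation}\label{trace}
h(y,x)=\varepsilon\overline{h(x,y)},\qquad
h(x,x)\in\{\lambda+\varepsilon\bar\lambda\mid\lambda\in\F\}.
\end{equation}
The second condition follows from the first if the characteristic is not $2$. Bijections, nondegenerate forms, and all idempotents are called \emph{nondegenerate} links. The \emph{doubles} of a mapping $\varphi\colon X\to Y$ and of a form $g\colon X\times Y\to\F$ are the following links on $X\oplus Y$:
\begin{equation}\label{double}
e(x+y)=\varphi x+y,\qquad
h(x+y,\,x'+y')=g(x,y')+\varepsilon\overline{g(x',y)}.
\end{equation}

A \emph{linking} of a finite set is a family of disjoint ordered pairs and singletons in it. Each of them is marked with a \emph{kind}: ``mapping'' or ``form'' for a pair, ``idempotent'' or ``$\varepsilon$-Hermitian'' for a singleton. The two members of a pair are \emph{partners}, a singleton is its own partner, and the other elements are \emph{free}.

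\begin{definition}
A \emph{bunch} $\B$ consists of disjoint nonempty finite chains $C_i$ indexed by a finite set $I$, an \emph{upper} linking of $I$, and a \emph{lower} linking of $C=\bigcup C_i$. A \emph{representation} $M$ of $\B$ consists of
\begin{itemize}
\item spaces $V_i$ ($i\in I$) with increasing flags $(V_{\le c})_{c\in C_i}$ whose last member is $V_i$; we denote by $V_{<c}$ the member preceding $V_{\le c}$ (zero for the least $c$) and by $V_c=V_{\le c}/V_{<c}$ the \emph{factors};
\item \emph{upper links} on the spaces $V_i$ and \emph{lower links} on the factors $V_c$, one of the prescribed kind for each pair and singleton.
\end{itemize}
An \emph{isomorphism} is a family of linear bijections of the spaces $V_i$ that preserves the flags and the upper links, and whose induced mappings of factors preserve the lower links.
\end{definition}

The links may be degenerate, and they need not be compatible with the flags in any way.

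The \emph{derived bunch} $\B'$ has the index set $C$, and its upper linking is the lower linking of $\B$. For $c\in C_i$, its chain $C'_c$ consists of symbols $cd$, where $d$ runs through the following list in the stated order.
\begin{center}
\begin{tabular}{l|l}
the index $i$ is & values of $d$\\ \hline
free & $*$\\
in a mapping pair $(i,j)$ & $*$, then $C_j$ increasing\\
in a mapping pair $(j,i)$ & $C_j$ increasing, then $*$\\
in a form pair with $j$, or Hermitian and $j=i$ & $*$, then $C_j$ decreasing\\
idempotent & $C_i$ increasing
\end{tabular}
\end{center}
The lower linking of $\B'$ is defined as follows. The symbols $c*$ are free. An upper pair $(i,j)$ of $\B$ gives the pairs $(cd,dc)$, $c\in C_i$, $d\in C_j$, of the same kind. An upper singleton $i$ gives the singletons $cc$, $c\in C_i$, of the same kind, and the pairs $(cd,dc)$ for $c<d$ in $C_i$. These pairs are of the kind ``mapping'' if $i$ is idempotent, and ``form'' if $i$ is Hermitian.

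A \emph{graph over $\B$} is a finite graph, possibly with loops, in which each vertex $v$ has a label $\ell(v)\in C$ and each edge is upper or lower. Define $i(v)$ by $\ell(v)\in C_{i(v)}$. We require the following.
\begin{itemize}
\item A vertex lies on at most one upper and at most one lower edge.
\item If an upper edge joins $u$ and $v$, then $i(u)$ and $i(v)$ are partners. If a lower edge joins them, then $\ell(u)$ and $\ell(v)$ are partners. The edge inherits the kind of this pair or singleton.
\item If $i(v)$ is idempotent, then $v$ lies on an upper edge. If $\ell(v)$ is idempotent, then $v$ lies on a lower edge.
\end{itemize}
Each component is therefore a cycle, or a path that may have loops at its ends.

The \emph{derived graph} $\Gamma'$ over $\B'$ is obtained from $\Gamma$ in two steps. We give $v$ the label $\ell(v)\ell(u)$ if an upper edge joins $v$ to $u$, and the label $\ell(v)*$ if $v$ has no upper edge. Then we interchange the words ``upper'' and ``lower''. Iteration gives graphs $\Gamma^{(n)}$. We call $\Gamma$ \emph{reduced} if all labels in some $\Gamma^{(n)}$ are distinct.

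This condition can be read directly from $\Gamma$. Two walks start at each vertex $v$, one along the upper and one along the lower edge; they use upper and lower edges alternately for as long as possible. Call the two sequences of labels met on them the \emph{itineraries} of $v$. By induction, the label of $v$ in $\Gamma^{(n)}$ records exactly $n$ steps of one walk and $n-1$ steps of the other. Hence $\Gamma$ is reduced if and only if distinct vertices have distinct pairs of itineraries. In particular,
\begin{equation}\label{paths}
\parbox{27em}{a union of pairwise nonisomorphic paths, all of whose edges come from pairs, is reduced.}
\end{equation}
Indeed, the itineraries recover the path and the position of the vertex on it. Such a path has no reflection, since a reflection would interchange either an upper and a lower edge or the differently labelled ends of an edge.

Let $\Gamma$ be reduced, $u\ne v$, and $i(u)=i(v)$. For the least $n\ge0$ such that the labels of $u$ and $v$ in $\Gamma^{(n)}$ differ, these labels lie in one chain. We write $u\prec v$ if the label of $u$ is the smaller one. This is a linear order on the vertices with a given $i(v)$. An edge that comes from a pair is directed as that pair. Any other edge that is not a loop is directed from $u$ to $v$, where $u\prec v$.

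\begin{definition}\label{ddiag}
A \emph{diagram} $\Gamma$ is a reduced graph with a nonzero space $\Gamma_v$ at each vertex and a nondegenerate link on each edge. A loop carries a link of its own kind. Any other edge $u\to v$ carries a bijection $\Gamma_u\to\Gamma_v$ if its kind is ``mapping'' or ``idempotent'', and a form $\Gamma_u\times\Gamma_v\to\F$ otherwise. An isomorphism of diagrams is an isomorphism of graphs over $\B$ together with bijections of the spaces that preserve the links.

The representation $\Sigma(\Gamma)$ is given by
\[
V_i=\bigoplus_{i(v)=i}\Gamma_v,\qquad
V_{\le c}=\bigoplus_{\ell(v)\le c}\Gamma_v,\qquad
V_c=\bigoplus_{\ell(v)=c}\Gamma_v.
\]
Its upper (lower) links are the direct sums of the links on the upper (lower) edges, extended by zero to the remaining $\Gamma_v$. Here the link on an edge $u\to v$, $u\ne v$, that comes from a singleton is replaced by its double \eqref{double}.
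\end{definition}

Clearly, $\Sigma(\Gamma)$ is the direct sum of the representations given by the components of $\Gamma$.

\begin{theorem}\label{tmain}
Let $\B$ be any bunch and $\F$ any field or skew field with involution.

{\rm(a)} Every representation of $\B$ is isomorphic to $\Sigma(\Gamma)$ for some diagram $\Gamma$, and $\Gamma$ is unique up to isomorphism.

{\rm(b)} In suitable bases, all links of a connected diagram have identity matrices, except for those on loops and on one arbitrarily chosen edge of a cycle. The diagrams with a given connected graph are classified by
\begin{itemize}
\item[\rm(i)] a positive dimension, if the graph is a path without loops;
\item[\rm(ii)] one or two nondegenerate links on a common nonzero space, of the kinds of the loops, up to isomorphism, if the graph is a path with one or two loops;
\item[\rm(iii)] a nonsingular matrix, if the graph is a cycle; it is determined up to similarity if an even number of edges carry forms, and up to {\rm*}congruence otherwise.
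\end{itemize}
\end{theorem}

The problems left in (ii) and (iii) are classical. A pair of idempotents is a quadruple of subspaces \cite{Bre}. Over a field of characteristic not $2$, forms and pairs of $\varepsilon$-Hermitian forms are classified in \cite{Ser1}, and a form with two subspaces (in particular, with an idempotent) in \cite{Ser2}, in both papers up to Hermitian forms over finite extensions. Over $\mathbb C$ the classification is thus complete.

The trace condition in \eqref{trace} plays no role in Theorems \ref{tA} and \ref{tB}, but it cannot be dropped from Theorem \ref{tmain}. Suppose that $\tau=\varepsilon\bar\tau$ is not of the form $\lambda+\varepsilon\bar\lambda$. Take the form $\left[\begin{smallmatrix}0&1\\ \varepsilon&\tau\end{smallmatrix}\right]$ and the flag $\langle e_1\rangle\subset\F^2$ with free factors. Since $e_1$ is isotropic and is not in the radical, a diagram for this system would be a single edge that is not a loop. The form would then be a double, and so trace-valued, which it is not.

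Block matrices fit into this framework as follows. Under condition \eqref{cond}, the relation ``equal or incomparable'' divides $P$ and $Q$ into classes of at most two strips. These classes are linearly ordered; let $C_1$ and $C_2$ be the resulting chains. Take $I=\{1,2\}$ with one form pair. In the lower linking, make each two-element class an idempotent singleton, each direct couple a mapping pair, and each inverse couple a form pair.

\begin{lemma}\label{lblock}
Under condition \eqref{cond}, equivalence classes of block matrices correspond bijectively to isomorphism classes of those representations of this bunch whose lower links are nondegenerate.
\end{lemma}

\begin{proof}
Assign to $A$ the form $x^*Ay$ with the coordinate flags. On a two-element class take the coordinate projection onto one of its strips, and on a couple take the link with identity matrix. Every representation with nondegenerate lower links has this form in suitable bases. A pair $(R,S)$ preserves the flags and the lower links exactly when it satisfies the conditions of Definition \ref{dblock}.
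\end{proof}

For example, let $P$ and $Q$ be chains of length two, and let the two diagonal blocks be direct boxes. The reduced cycles correspond to cyclic words in the letters $1,2$ that are not proper powers. A word of length $m$ carries a matrix that is determined up to *congruence if $m$ is odd and up to similarity if $m$ is even. For a bangle there is only one such word, and it has length one.

\section{Regularization}\label{s3}

We assign to each representation $M$ of $\B$ a representation $M'$ of $\B'$. Its spaces are the factors $V_c$, and its upper links are the lower links of $M$. Its flags and lower links are constructed from the upper links of $M$ in Sections \ref{s31}--\ref{s34}.

Let $\pi_c\colon V_{\le c}\to V_c$ be the projection. We denote by $F_{cd}$ the member of the new flag in $V_c$ with index $cd$, by $F^-_{cd}$ the preceding member, and put $V_{cd}=F_{cd}/F^-_{cd}$. If $c\in C_i$ and $i$ is free, then $F_{c*}=V_c$. The construction involves no choices, so isomorphisms of representations induce isomorphisms of their derivatives. Along with the construction we prove the following lemma.

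\begin{lemma}\label{llift}
{\rm(a)} The lower links of $M'$ are nondegenerate.

{\rm(b)} Choose any complements $\overline W_{cd}$ of $F^-_{cd}$ in $F_{cd}$. There are subspaces $W_{cd}\subset V_{\le c}$, mapped bijectively onto $\overline W_{cd}$ by $\pi_c$, with the following property. If each $W_{cd}$ is identified with $V_{cd}$ by means of $\pi_c$, then each upper link of $M$ is the direct sum of the lower links of $M'$ derived from it, extended by zero to the $W_{c*}$. Here the links on $(W_{cd},W_{dc})$, $c<d$, that are derived from a singleton are replaced by their doubles.
\end{lemma}

We call any subspace of $V_{\le c}$ that is mapped bijectively onto $\overline W_{cd}$ a \emph{lift}. For any lifts,
\begin{equation}\label{split}
V_{\le c}=\bigoplus_{b\le c}\ \bigoplus_d W_{bd}.
\end{equation}
Each upper link can be treated separately. For a free index, any lifts will do.

\subsection{Reduction for a linear mapping}\label{s31}

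Let $A\colon V_i\to V_j$ be an upper link. For $c\in C_i$ and $d\in C_j$, put $D=V_{\le c}\cap A^{-1}V_{\le d}$ and
\begin{equation}\label{fmap}
F_{c*}=\pi_c(V_{\le c}\cap\Ker A),\quad F_{cd}=\pi_cD,\quad
F_{dc}=\pi_d(AD),\quad F_{d*}=V_d.
\end{equation}
Note that $AD=V_{\le d}\cap AV_{\le c}$. The mappings $\pi_c$ and $\pi_dA$ induce surjections $D\to V_{cd}$ and $D\to V_{dc}$. Both have the kernel
\[
(V_{<c}\cap A^{-1}V_{\le d})+(V_{\le c}\cap A^{-1}V_{<d}).
\]
Hence $A$ induces a bijection $V_{cd}\to V_{dc}$, which is the derived link.

Let $\bar x$ be a basis vector of $\overline W_{cd}$, and let $\bar y\in\overline W_{dc}$ correspond to it under this link. Choose $x\in D$ with $\pi_cx=\bar x$. Then $\pi_dAx-\bar y\in F^-_{dc}$, so this difference is $\pi_dAz$ for some $z\in V_{<c}\cap A^{-1}V_{\le d}$. Replacing $x$ by $x-z$, we get
\[
\pi_cx=\bar x,\qquad \pi_dAx=\bar y.
\]
Let $W_{cd}$ be spanned by these vectors $x$, and put $W_{dc}=AW_{cd}$. Take $W_{c*}$ inside $\Ker A$, and take any lifts $W_{d*}$. This proves Lemma \ref{llift} for $A$.

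\subsection{Reduction for an idempotent}\label{s32}

Let $e$ be an idempotent on $V_i$. For $c,d\in C_i$, put
\[
F_{cd}=\begin{cases}
\pi_c(V_{\le c}\cap eV_{\le d})&\text{if }d<c,\\
\pi_c(V_{\le c}\cap e^{-1}V_{\le d})&\text{if }d\ge c.
\end{cases}
\]
This is a flag since $V_{\le c}\cap eV_{<c}\subset V_{\le c}\cap e^{-1}V_{\le c}$.

For $c<d$, the spaces $V_{cd}$ and $V_{dc}$ are those of Section \ref{s31} with $A=e$. We obtain a bijection $V_{cd}\to V_{dc}$ and lifts with $W_{dc}=eW_{cd}$. As $e$ is the identity on $W_{dc}$, it acts on $W_{cd}\oplus W_{dc}$ as the double of this bijection.

It remains to consider $V_{cc}$. The subspaces
\[
D=V_{\le c}\cap e^{-1}V_{\le c},\qquad N=V_{<c}+eV_{<c}
\]
are $e$-invariant. Since $V_{\le c}\cap N=V_{<c}+(V_{\le c}\cap eV_{<c})$, the surjection $D\to V_{cc}$ has the kernel $D\cap N$. So $e$ induces an idempotent on $V_{cc}$, which is the derived link.

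Choose a basis of $\overline W_{cc}$ that gives a basis of eigenvectors in $V_{cc}$. Let $\bar x$ be one of its vectors, and let $p\in\{e,1-e\}$ annihilate the class of $\bar x$ in $V_{cc}$. Take $x\in D$ with $\pi_cx=\bar x$. Then $px\in N$, and so $px\in pN=pV_{<c}$. Write $px=pz$ with $z\in V_{<c}$. The vector $x-z$ lifts $\bar x$ and is annihilated by $p$. These vectors span the required $W_{cc}$.

\subsection{Reduction for a Hermitian form}\label{s33}

Let $h$ be a trace-valued $\varepsilon$-Hermitian form on $V_i$. For $c,d\in C_i$, put
\[
D_{cd}=V_{\le c}\cap V_{<d}^\perp,\qquad F_{cd}=\pi_cD_{cd},\qquad
F_{c*}=\pi_c(V_{\le c}\cap V_i^\perp).
\]
Then $F^-_{cd}=\pi_c(V_{\le c}\cap V_{\le d}^\perp)$, and the surjection $D_{cd}\to V_{cd}$ has the kernel
\[
N_{cd}=(V_{<c}\cap V_{<d}^\perp)+(V_{\le c}\cap V_{\le d}^\perp).
\]
Clearly $N_{cd}\perp D_{dc}$. Conversely, let $x\in D_{cd}$ be orthogonal to $D_{dc}$. The functional $h(x,\cdot)$ on $V_{\le d}$ vanishes on the common kernel $D_{dc}$ of the functionals $h(z,\cdot)$, $z\in V_{<c}$. Therefore it equals one of them. For this $z$ we have $x-z\perp V_{\le d}$ and $z\perp V_{<d}$, whence $x\in N_{cd}$.

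Thus $h$ induces a nondegenerate form $V_{cd}\times V_{dc}\to\F$. For $c\le d$ this is the derived link; for $c=d$ it is $\varepsilon$-Hermitian and trace-valued.

Take lifts $W_{c*}\subset V_i^\perp$ and $W_{cd}\subset D_{cd}$. Whatever the choice, $h$ restricts to the derived form on $W_{cd}\times W_{dc}$, and
\begin{equation}\label{orth}
W_{cd}\not\perp W_{c'd'}\quad\Longrightarrow\quad d\le c'\ \text{ and }\ d'\le c.
\end{equation}
Adding vectors from $V_{<c}\cap V_{<d}^\perp$ to the vectors of $W_{cd}$ gives another lift inside $D_{cd}$. By such additions we shall make $W_{cd}\perp W_{c'd'}$ whenever $(c',d')\ne(d,c)$, which will prove Lemma \ref{llift} for $h$.

We treat the pairs $(a,b)$ with $a\le b$ in lexicographic order. Suppose that for each earlier pair $(a',b')$ the subspaces $W_{a'b'}$ and $W_{b'a'}$ already satisfy all the required orthogonality relations.

\emph{Step 1.} Let $a<b$. Then $W_{ab}$ is totally isotropic by \eqref{orth}. Choose bases $x_k$ of $W_{ab}$ and $y_k$ of $W_{ba}$ with $h(x_k,y_l)=\delta_{kl}$. By \eqref{trace}, $[h(y_k,y_l)]=T^*+\varepsilon T$ for some triangular matrix $T=[t_{kl}]$. Replacing each $y_l$ by $y_l-\sum_kx_kt_{kl}$ makes $W_{ba}$ totally isotropic. This is permitted since $W_{ab}\subset V_{<b}\cap V_{<a}^\perp$.

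\emph{Step 2.} The form is nondegenerate on $L=W_{ab}+W_{ba}$. Let $W_{cd}$ be a lift for which $(\min(c,d),\max(c,d))$ comes after $(a,b)$. Replace each $x\in W_{cd}$ by its projection $x-x'-x''$ onto $L^\perp$, where $x'\in W_{ab}$ and $x''\in W_{ba}$ (we take $x''=0$ if $a=b$).

If $x'\ne0$, then $x\not\perp W_{ba}$, so $d\le b$ and $a\le c$ by \eqref{orth}. The position of $(c,d)$ excludes $c=a$, and so
\[
x'\in V_{\le a}\cap V_{<b}^\perp\subset V_{<c}\cap V_{<d}^\perp.
\]
If $x''\ne0$, then $x\not\perp W_{ab}$, so $d\le a$ and $b\le c$. The position of $(c,d)$ forces $d=a$ and $c>b$, and again $x''\in V_{<c}\cap V_{<d}^\perp$. Thus the replacement is permitted.

All vectors added in both steps lie in $L$, so the earlier orthogonality relations persist. This completes the induction.

\subsection{Reduction for a sesquilinear form}\label{s34}

Let $g\colon V_i\times V_j\to\F$ be an upper link, and let $h$ be its double with $\varepsilon=1$. Give $V_i\oplus V_j$ the flag that consists of the $V_{\le c}$, $c\in C_i$, followed by the $V_i\oplus V_{\le d}$, $d\in C_j$. Its factors are the original ones. Apply Section \ref{s33} to $h$.

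The subspace $V_i^\perp$ is the sum of $V_i$ and the radical of $h$, so it is totally isotropic. It contains $D_{cd}$ whenever $c$ and $d$ lie in the same chain $C_i$ or $C_j$. Hence $V_{cd}=0$ for such $c,d$. Omitting these factors, we obtain the flags and the lower links of $M'$.

The lifts constructed for $c\in C_i$ lie in $V_i$. Replace those for $d\in C_j$ by their projections to $V_j$ along $V_i$. This changes neither their images in $V_d$ nor their products with $V_i$. The proof of Lemma \ref{llift} is complete. \hfill$\square$

\subsection{Regularization algorithm}\label{s35}

\begin{lemma}\label{liso}
Representations $M$ and $\tilde M$ are isomorphic if and only if $M'$ and $\tilde M'$ are isomorphic.
\end{lemma}

\begin{proof}
Only the ``if'' part needs a proof. Let $\psi\colon M'\to\tilde M'$ be an isomorphism. Choose complements $\overline W_{cd}$ for $M$, and take their images under $\psi$ as the complements for $\tilde M$. Lift both families by Lemma \ref{llift}(b). Let $f$ map each lift $W_{cd}$ to the corresponding lift for $\tilde M$ so that $\pi_cf=\psi\pi_c$ on $W_{cd}$.

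By \eqref{split}, $f$ is bijective, preserves the flags, and induces $\psi$ on the factors. It preserves the lower links, since they are the upper links of the derivatives. It preserves the upper links, since by Lemma \ref{llift}(b) they are assembled from the lower links of the derivatives.
\end{proof}

Passing from a reduced graph to its derivative does not change the directions of edges. Indeed, let an edge come from a singleton. If its ends have labels $c<d$, then it is an upper edge directed from $c$ to $d$, and it becomes an edge of the pair $(cd,dc)$. If its ends have equal labels, then it still comes from a singleton of the same kind, and the relation $\prec$ between its ends is unchanged. So a diagram $\Gamma$ gives a diagram $\Gamma'$ with the same spaces and links.

\begin{lemma}\label{lsigma}
{\rm(a)} $\Sigma(\Gamma)'=\Sigma(\Gamma')$ under the natural identifications.

{\rm(b)} An automorphism of $\Sigma(\Gamma)$ acts on each factor $V_c=\bigoplus_{\ell(v)=c}\Gamma_v$ by a matrix that is upper block triangular with respect to $\prec$.
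\end{lemma}

\begin{proof}
(a) The spaces and the upper links of the two representations coincide by definition. The constructions of flags and lower links commute with direct sums, so it suffices to consider one upper edge, or one vertex without an upper edge. The formulas of Sections \ref{s31}--\ref{s34} give the following.
\begin{itemize}
\item A vertex with label $c$ and no upper edge contributes to $V_{c*}$.
\item The ends of an edge with labels $c\ne d$ contribute to $V_{cd}$ and $V_{dc}$, and the derived link is the link on the edge.
\item An edge or loop whose ends have the same label $c$ contributes to $V_{cc}$, and the link on the sum of its spaces is unchanged.
\end{itemize}
This agrees with the definition of $\Sigma(\Gamma')$.

(b) Let $\ell(u)=\ell(v)$ and $v\prec u$, and let $n$ be the least number for which the labels of $u$ and $v$ in $\Gamma^{(n)}$ differ. By (a), the block $\Gamma_v\to\Gamma_u$ of the automorphism is also a block of the induced automorphism of $\Sigma(\Gamma^{(n)})$. The latter preserves the flags, so this block is zero.
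\end{proof}

The algorithm consists in computing $M',M'',\dots$. The total dimension $N=\sum\dim V_i$ does not change; assume $N>0$. Let $\nu_n$ be the number of nonzero factors of $M^{(n)}$. The nonzero spaces of $M^{(n)}$ are the nonzero factors of $M^{(n-1)}$, so $1\le\nu_{n-1}\le\nu_n\le N$. We stop at the first $n\ge2$ with $\nu_n=\nu_{n-1}$; thus $n\le N+1$. By Lemma \ref{llift}(a),
\begin{equation}\label{stop}
\parbox{27em}{all links of $M^{(n)}$ are nondegenerate, and each of its nonzero spaces has exactly one nonzero factor.}
\end{equation}
The diagram of $M$ is read from $M^{(n)}$, as we show in Section \ref{s5}.

\section{Wild families}\label{s4}

A problem from Definition \ref{dblock} is \emph{wild} if it has a matrix $A(X,Y)$ with the following properties. It is built of $n\times n$ blocks that are fixed noncommutative polynomials in $X,Y,X^*,Y^*$ with integer coefficients. For every $n$, the matrices $A(X,Y)$ and $A(\tilde X,\tilde Y)$ are equivalent if and only if
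\begin{equation}\label{sim}
\tilde X=\Theta^{-1}X\Theta,\qquad \tilde Y=\Theta^{-1}Y\Theta
\end{equation}
for some nonsingular $\Theta$. A tilde over a matrix that depends on $(X,Y)$ means that $(\tilde X,\tilde Y)$ is substituted. We write $\im B$ for the column space of $B$.

\begin{lemma}\label{lw1}
Let the nonsingular matrices $R$ and $S$ be subject to one of the two relations below, and let $K$ and $B$ be given by the same line:
\begin{align*}
R&=S,& K&=J_5(0)\otimes I_n,& B&=\begin{bmatrix}I&0&X&0&Y\end{bmatrix}^*;\\
R^*&=S^{-1},& K&=J_6(0)\otimes I_n,&
B&=\begin{bmatrix}Y^*&X^*&I&0&0&0\\0&0&0&0&0&I\end{bmatrix}^*.
\end{align*}
If $R^*KS=K$ and $R^*\im B=\im\tilde B$, then \eqref{sim} holds for some $\Theta$. Conversely, if \eqref{sim} holds, then there are such $R$ and $S$ that are block diagonal with $n\times n$ blocks.
\end{lemma}

\begin{proof}
Let $R=S$. The solutions of
\[
Kv_1=0,\qquad Kv_2=K^*v_1,\qquad Kv_3=K^*v_2,\qquad K^*v_3=0
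\]
are exactly the triples of block columns $v_1=(a,0,0,0,0)$, $v_2=(0,0,a,0,0)$, $v_3=(0,0,0,0,a)$ with $a\in\F^n$. Since $KS=S^{*-1}K$ and $K^*S=S^{*-1}K^*$, the matrix $S$ takes solutions to solutions. Hence its first, third, and fifth block columns are those of $I_5\otimes\Theta$ for some nonsingular $\Theta$. We have $B^*S=T\tilde B^*$ for some $T$. Comparing these three columns gives $[\Theta\ \ X\Theta\ \ Y\Theta]=T[I\ \ \tilde X\ \ \tilde Y]$, and \eqref{sim} follows. For the converse, take $S=\diag(\Theta,\Theta^{*-1},\Theta,\Theta^{*-1},\Theta)$.

Let $R^*=S^{-1}$. Then $S$ commutes with $K$, so $S=\sum_{m=0}^5J_6(0)^m\otimes S_m$. Moreover, $\im S\tilde B=\im B$, and $\im B$ consists of the block columns $(Ya,Xa,a,0,0,b)$. The second block column of $S\tilde B$ is $(S_5,\dots,S_0)$, so $S_1=S_2=0$. The first is then $(S_0\tilde Y,S_0\tilde X,S_0,0,0,0)$, which gives \eqref{sim} with $\Theta=S_0$. For the converse, take $S=I_6\otimes\Theta$.
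\end{proof}

A \emph{frame} is a nonsingular matrix whose columns are divided into nonempty groups. The $r$th member of its \emph{flag} is spanned by the first $r$ groups. Let $H_1,\dots,H_5$ and $E_1,\dots,E_5$ be the block columns of
\[
\begin{bmatrix}I&0&I&I&I\\0&I&I&X&Y\\0&0&I&0&0\\0&0&0&I&0\\0&0&0&0&I\end{bmatrix}
\qquad\text{and}\qquad I_{5n}.
\]
Consider the frame with ten groups
\begin{equation}\label{ten}
G=\begin{bmatrix}H_1&\cdots&H_5&H_5&\cdots&H_1\\E_1&\cdots&E_5&0&\cdots&0\end{bmatrix}
\end{equation}
on the space $\F^{5n}\oplus\F^{5n}$. Let $U$ be the subspace $\im[E_3\ E_4\ E_5]$ of the first summand.

\begin{lemma}\label{lw2}
If a linear bijection preserves both summands and $U$, and maps the flag of $\tilde G$ onto the flag of $G$, then \eqref{sim} holds for some $\Theta$. Conversely, if \eqref{sim} holds, then $I_{10}\otimes\Theta$ maps the span of each group of $\tilde G$ onto the span of the same group of $G$.
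\end{lemma}

\begin{proof}
Let $\Phi_1\subset\dots\subset\Phi_{10}$ be the flag of $G$, and let $r\le5$. The projection of $\Phi_r$ to the first summand is $\im[H_1\cdots H_r]$. The intersection of $\Phi_{11-r}$ with that summand is $\im[H_r\cdots H_5]$. These two subspaces intersect in $\im H_r$, so the bijection maps $\im\tilde H_r$ onto $\im H_r$.

Modulo $U$, the five subspaces $\im H_r$ become the spans of the block columns $(I,0)$, $(0,I)$, $(I,I)$, $(I,X)$, $(I,Y)$. The first three force the induced mapping to be of the form $\Theta\oplus\Theta$, and the last two give \eqref{sim}. The converse is clear.
\end{proof}

The next lemma shows that one box can put a flag of any length on the other strips.

Let $\{p,q\}$ be a box with $q\in Q$. Let $T_1,\dots,T_r\subset Q$ be sets of strips that belong to no box. Suppose that the sets $\{q\},T_1,\dots,T_r$ can be arranged so that each strip of an earlier set strictly precedes each strip of a later one. Fix the widths of the strips in these $T_m$, equal for coupled strips. Consider collections $G=(G_1,\dots,G_r)$ of frames with fixed sizes of groups, where the rows of $G_m$ are indexed by the columns of $T_m$. Denote by $S_m$ the principal submatrix of $S$ that corresponds to $T_m$.

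\begin{lemma}\label{lw3}
There are block matrices $A(G)$, made up of zero blocks, identity blocks, and block rows of the $G_m^{-1}$, with the following properties.

{\rm(a)} If $(R,S)$ is an equivalence from $A(G)$ to $A(\tilde G)$, then each $S_m$ maps the flag of $\tilde G_m$ onto the flag of $G_m$.

{\rm(b)} Let nonsingular matrices $S_m$ be block diagonal with respect to the strips and satisfy the conditions of the couples contained in $\bigcup T_m$. If each $S_m$ maps the span of each group of $\tilde G_m$ onto the span of the same group of $G_m$, then $A(G)$ and $A(\tilde G)$ are equivalent.
\end{lemma}

\begin{proof}
Consider bangles with the horizontal strip $p$, the box $\{p,q\}$, and the vertical strips $q,T_1,\dots,T_r$ in their order, where each $T_m$ counts as one uncoupled strip. Take the bangle that has $J_h(0)$ in the box, the single column $(0,\dots,0,1)^T$ in the strip $T_m$, and no other columns. Under Lemma \ref{lblock} it corresponds to a path with exactly one vertex labelled $T_m$.

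For each $m$, choose as many different values $h\ge1$ as there are groups in $G_m$. By \eqref{paths}, all these paths form a reduced graph. Number the paths that belong to $T_m$ according to the order $\prec$ of their vertices labelled $T_m$. Put on the $k$th path spaces whose dimension is the size of the $k$th group of $G_m$. This diagram gives a bangle, which we write as $A_0=[K|B_1|\dots|B_r]$ whatever the order of its strips.

Let the strip $p$ of $A(G)$ contain $K$ in the box and $B_mG_m^{-1}$ in the strips from $T_m$. A strip outside $\bigcup T_m$ that is coupled with a strip inside it is given the required width and is filled with zeros. All other strips are empty.

(a) The zero strips contribute nothing to the product. So, after restricting $S$ to the strips in $\{q\}\cup\bigcup T_m$, the pair
\[
R_{pp},\qquad \diag(I,G_1^{-1},\dots,G_r^{-1})\,S\,\diag(I,\tilde G_1,\dots,\tilde G_r)
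\]
is an automorphism of the bangle $A_0$. By Lemma \ref{lsigma}(b), each $G_m^{-1}S_m\tilde G_m$ is upper block triangular, as required.

(b) Each $G_m^{-1}S_m\tilde G_m$ is block diagonal with one block $D$ for each path. Putting $D$ or $D^{*-1}$ at the other vertices of that path, as its links require, we get an automorphism of $A_0$. It supplies $R_{pp}$ and $S_{qq}$. The transformations of the zero strips are determined by the couples, and we take all off-diagonal blocks to be zero.
\end{proof}

\section{Proofs of Theorems \ref{tmain}, \ref{tA}, and \ref{tB}}\label{s5}

\begin{proof}[Proof of Theorem \ref{tmain}]
(a) \emph{Existence.} The zero representation corresponds to the empty diagram. For $M\ne0$, choose $n$ as in \eqref{stop}. Take the nonzero factors of $M^{(n)}$ as vertices, labelled by their indices, and take the upper and lower links on them as edges. The labels are distinct, so this is a diagram, and the representation it gives is $M^{(n)}$.

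It remains to descend from $M'$ to $M$. Suppose that $M'\simeq\Sigma(\Delta)$ for a diagram $\Delta$ over $\B'$. The lower links of $M'$ are nondegenerate, so every vertex of $\Delta$ with a nonfree label lies on a lower edge. Replace each label $cd$ (including $c*$) by $c$, and interchange upper and lower edges. We get a diagram $\Gamma$ over $\B$ with $\Gamma'=\Delta$. By Lemma \ref{lsigma}(a), $M'\simeq\Sigma(\Gamma)'$, and by Lemma \ref{liso}, $M\simeq\Sigma(\Gamma)$.

\emph{Uniqueness.} Let $\Sigma(\Gamma)\simeq\Sigma(\Delta)$. Then $\Sigma(\Gamma^{(n)})\simeq\Sigma(\Delta^{(n)})$ for all $n$ by Lemma \ref{lsigma}(a). For large $n$, the labels of distinct vertices of $\Gamma^{(n)}$ lie in distinct chains, and the same holds for $\Delta^{(n)}$. Such a diagram can be read from its representation: the vertices are the nonzero factors, and the edges are the nonzero links together with all idempotents on nonzero spaces. Hence $\Gamma^{(n)}\simeq\Delta^{(n)}$. A diagram is recovered from its derivative by the rule used above, so $\Gamma\simeq\Delta$.

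(b) A reduced graph has no nontrivial automorphisms, so an isomorphism of diagrams with the same graph amounts to a change of bases. Delete the loops, or the chosen edge of a cycle. Choose a basis at one vertex. It determines bases at all other vertices in which the remaining links have identity matrices. If the first basis is changed by $S$, then the basis at a vertex $v$ is changed by $S_v=S$ or $S_v=S^{*-1}$, according as an even or an odd number of forms lie on the way to $v$. This proves (i).

For (ii), let $L$ be the matrix on a loop at $v$. If $S_v=S^{*-1}$, replace $L$ by $L^*$ if it is an idempotent, and by $L^{-1}$ if it is a form. The new matrix is a link of the same kind, since $L^{-1}$ is *congruent to $L^*=\varepsilon L$. All the resulting matrices are now transformed as links on one space with the change of basis $S$.

For (iii), let $K$ be the matrix on the deleted edge $u\to v$, and start at $u$. Then $K$ is replaced by $S_v^{-1}KS$ if it is the matrix of a mapping, and by $S^*KS_v$ if it is the matrix of a form. In both cases this is a similarity when the total number of forms on the cycle is even, and a *congruence when it is odd.
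\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Take two chains $u_1<\dots<u_s$ and $w_1<\dots<w_t$ joined by an upper mapping pair. Let the lower linking consist of the form pair $(u_k,w_l)$ or of the mapping pair $(w_l,u_k)$. Two copies of $V$, with the two flags, the identity mapping, and $\mathcal G$, form a representation of this bunch. Up to isomorphism, every representation with a bijective upper link arises in this way. These representations correspond to the diagrams in which every vertex lies on an upper edge.

On a cycle the labels $u_k$ and $w_l$ alternate, so the only reduced cycle has length two. We put the matrix $K$ on its lower edge. By Theorem \ref{tmain}(b), it is determined up to *congruence if $\mathcal G$ is a form and up to similarity otherwise.

A path begins and ends with upper edges. Writing $-$ for upper and $\sim$ for lower edges, it has the form
\[
w_j-u_k\sim w_l-u_k\sim\dots\sim w_l-u_i
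\]
with $n\ge1$ upper edges (it is $w_j-u_i$ if $n=1$). Identify the spaces at the ends of each upper edge by means of its link. The bases from Theorem \ref{tmain}(b) then form an adapted basis of $V$, and a path with $m$-dimensional spaces gives $m$ summands $J_n(0)$ with the triple $(n,i,j)$.

Conversely, every decomposition as in the theorem arises in this way after the summands with equal triples are collected. Its graph is reduced by \eqref{paths} and because the two vertices of the cycle have distinct labels and infinite itineraries. So the uniqueness follows from Theorem \ref{tmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
(a) Apply Lemma \ref{lblock} and Theorem \ref{tmain}. The diagrams that occur are those in which every vertex with a nonfree label lies on a lower edge. There are no Hermitian links, so all loops carry idempotents. If $P$ and $Q$ are chains, then there are no loops. Choosing an upper edge as the exceptional edge of each cycle, we make all lower links identity matrices, and the form takes the stated shape.

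(b) Conjugate transposition interchanges $P$ and $Q$, so in each case below we may assume that the offending strips are vertical.

\medskip\noindent\emph{Case 1: the strip $q$ of a box $\{p,q\}$ is incomparable with a strip $z$.}
Take $K$ and $B$ from the line of Lemma \ref{lw1} that corresponds to the box. In the horizontal strip $p$, put $K$ in the box and $B$ in the strip $z$. If $z$ is coupled with some strip, fill that strip with zeros. Let all other strips be empty. Since $S_{qz}$ and $S_{zq}$ are zero, two such matrices are equivalent exactly when
\[
R_{pp}^*KS_{qq}=K,\qquad R_{pp}^*BS_{zz}=\tilde B
\]
for nonsingular $R_{pp},S_{qq},S_{zz}$ that satisfy the condition of the box. The columns of $B$ are independent, so Lemma \ref{lw1} shows that this is equivalent to \eqref{sim}.

\medskip
From now on, suppose that no strip of a box is incomparable with any strip, and fix a box $\{p,q\}$. If a strip $a$ is incomparable with each of some other strips, then a further strip that is comparable with $a$ and with all of them either precedes them all or follows them all. This will verify the hypothesis of Lemma \ref{lw3} in each case. All frames below become block unitriangular after permutations of block rows and columns within their diagonal parts, so the blocks of their inverses are polynomials in $X,Y,X^*,Y^*$. We write $Z_x$ for the coordinate space of a vertical strip $x$.

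\medskip\noindent\emph{Case 2: two coupled strips $x$ and $y$ are incomparable.}
Put $T_1=\{x,y\}$, so that $S_1=S_{xx}\oplus S_{yy}$. The matrices $S:=S_{xx}$ and $R^*:=S_{yy}^{-1}$ satisfy one of the relations in Lemma \ref{lw1}; take the corresponding $K$ and $B$. Use the frame with three groups
\[
G_1=\begin{bmatrix}I&0&0\\K&B&B_0\end{bmatrix},
\]
where $B_0$ consists of the block columns of the identity matrix numbered $2,3,4,5$ for the first line of the lemma and $1,2,4,5$ for the second. The first member of its flag is the graph of $K$, and the second member meets $Z_y$ in $\im B$. So $S_1$ maps the flag of $\tilde G_1$ onto the flag of $G_1$ exactly when $R^*KS=K$ and $R^*\im B=\im\tilde B$. If $R$ and $S$ are also block diagonal, then $S_1$ maps the span of each group onto the span of the same group. By Lemmas \ref{lw1} and \ref{lw3}, the problem is wild.

\medskip\noindent\emph{Case 3: a strip $a$ is incomparable with two strips $b$ and $c$.}
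We may assume that $c\not<b$. Put $T_1=\{a,b,c\}$. Then $S_1$ preserves $Z_a$, $Z_b$, and $Z_c\oplus Z_b$. Give the strips $c,b,a$ the widths $2n,3n,5n$, and take the frame \eqref{ten} on $(Z_c\oplus Z_b)\oplus Z_a$; thus $U=Z_b$. If no two of these strips are coupled, then Lemmas \ref{lw2} and \ref{lw3} prove wildness.

Suppose that two of them, of widths $\mu$ and $\nu$, are coupled. Insert $\nu$ new coordinates after those of the first strip and $\mu$ new coordinates before those of the second. Make the new coordinate vectors an additional first group of the frame. Their span is invariant by Lemma \ref{lw3}(a), and Lemma \ref{lw2} applies modulo this span. Conversely, the transformation $I_{10}\otimes\Theta$ extends to the new coordinates so as to satisfy the condition of the couple, and Lemma \ref{lw3}(b) applies.

\medskip\noindent\emph{Case 4: none of the previous cases occurs.}
Since \eqref{cond} fails, a strip $x$ that is coupled with a strip $y$ is incomparable with some strip $z$. The strip $y$ is vertical because Case 1 is excluded. It differs from $z$ and is comparable with $x$ because Case 2 is excluded. It is comparable with $z$ because Case 3 is excluded.

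Put $T_1=\{x,z\}$ and $T_2=\{y\}$, and give all three strips the width $5n$. Let $G_1$ be the frame \eqref{ten} on $Z_x\oplus Z_z$. Let $G_2$ be the frame with the two groups $[E_3\ E_4\ E_5]$ and $[E_1\ E_2]$, in this order if the couple is direct and in the opposite order if it is inverse. In both cases, if $S_{yy}$ preserves the flag of $G_2$, then $S_{xx}$ preserves $U$. Since $S_1=S_{xx}\oplus S_{zz}$, Lemmas \ref{lw3}(a) and \ref{lw2} show that equivalence implies \eqref{sim}. The converse follows from Lemma \ref{lw3}(b) with $S_1=I_{10}\otimes\Theta$ and with $S_{yy}=I_5\otimes\Theta$ or $I_5\otimes\Theta^{*-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTCB}
R. Bennett-Tennenhaus, W. Crawley-Boevey, Semilinear clannish algebras, arXiv:2204.12138.

\bibitem{Bon1}
V. M. Bondarenko, Representations of bundles of semichained sets and their applications, \emph{St. Petersburg Math. J.} 3 (1992) 973--996.

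\bibitem{Bon2}
V. M. Bondarenko, On representation type of a pair of posets with involution, \emph{Algebra Discrete Math.} (2005), no. 1, 1--7.

\bibitem{Bre}
S. Brenner, On four subspaces of a vector space, \emph{J. Algebra} 29 (1974) 587--599.

\bibitem{CB}
W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, \emph{J. London Math. Soc.} (2) 40 (1989) 9--30.

\bibitem{FS}
V. Futorny, V. V. Sergeichuk, Classification of sesquilinear forms with the first argument on a subspace or a factor space, \emph{Linear Algebra Appl.} 424 (2007) 282--303.

\bibitem{GP}
I. M. Gelfand, V. A. Ponomarev, Indecomposable representations of the Lorentz group, \emph{Russian Math. Surveys} 23 (no. 2) (1968) 1--58.

\bibitem{HKK}
F. Haiden, L. Katzarkov, M. Kontsevich, Flat surfaces and stability structures, \emph{Publ. Math. IH\'ES} 126 (2017) 247--318.

\bibitem{HS1}
R. A. Horn, V. V. Sergeichuk, Congruences of a square matrix and its transpose, \emph{Linear Algebra Appl.} 389 (2004) 347--353.

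\bibitem{HS2}
R. A. Horn, V. V. Sergeichuk, A regularization algorithm for matrices of bilinear and sesquilinear forms, \emph{Linear Algebra Appl.} 412 (2006) 380--395.

\bibitem{NR}
L. A. Nazarova, A. V. Roiter, A problem of I. M. Gelfand, \emph{Funct. Anal. Appl.} 7 (1973) 299--311.

\bibitem{Ser1}
V. V. Sergeichuk, Classification problems for systems of forms and linear mappings, \emph{Math. USSR-Izv.} 31 (no. 3) (1988) 481--501.

\bibitem{Ser2}
V. V. Sergeichuk, Classification of pairs of subspaces in scalar product spaces, \emph{Ukrainian Math. J.} 42 (1990) 487--491.

\end{thebibliography}
\end{document}
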